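\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\Dis}{Dis}
\DeclareMathOperator{\AGL}{AGL}

\numberwithin{equation}{section}

\begin{document}
\title{Braces and latin solutions of the Yang-Baxter equation beyond the affine spectrum}
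\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bonatto, Kinyon, Stanovsk\'y and Vojt\v echovsk\'y showed that affine latin involutive solutions of the Yang-Baxter equation exist exactly in the orders $p_1^{p_1k_1}\cdots p_s^{p_sk_s}$. We settle the question whether latin solutions exist in other orders. For every odd $m$ and all large $k$, we construct simple latin solutions of order $4^km^2$. Every finite solvable group embeds into the displacement group of a simple latin solution. On the other hand, the orders of latin solutions form a set of density zero.
\end{abstract}

\maketitle

\section{Introduction}

The Yang-Baxter equation comes from mathematical physics, and the study of its combinatorial version was proposed by Drinfeld~\cite{Dr}. A \emph{set-theoretic solution} on a set $X$ is a mapping $r\colon X^2\to X^2$, written $r(x,y)=(\sigma_x(y),\tau_y(x))$, for which
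\[
(\id\times r)(r\times \id)(\id\times r)=(r\times \id)(\id\times r)(r\times \id).
\]
It is \emph{non-degenerate} when every $\sigma_x$ and every $\tau_y$ is a permutation, and \emph{involutive} when $r^2=\id$.

\begin{convention}
The word \emph{solution} always refers to a finite, non-degenerate, involutive set-theoretic solution. Its \emph{order} is $|X|$. All braces are finite as well.
\end{convention}

Put $x\cdot y=\sigma_x^{-1}(y)$. By Rump~\cite[Propositions 1, 2 and Theorem 2]{Rump05}, this identifies solutions with finite \emph{cycle sets}, that is, with algebras $(X,\cdot)$ in which the mappings $L_x\colon y\mapsto x\cdot y$ are bijective and
\begin{equation}\label{eq:cs}
(x\cdot y)\cdot(x\cdot z)=(y\cdot x)\cdot(y\cdot z).
\end{equation}
The mappings $L_x$ generate the \emph{permutation group} $\G(X)$, and the mappings $L_xL_y^{-1}$ generate the \emph{displacement group} $\Dis(X)$. A solution is \emph{simple} if $(X,\cdot)$ has exactly two congruences. It is \emph{latin} if the mappings $x\mapsto x\cdot y$ are bijective too, so that the multiplication table is a latin square. In that case $\G(X)$ is transitive and the permutations $\sigma_x$ are pairwise distinct.

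Latin solutions, also called latin rumples, were investigated by Bonatto, Kinyon, Stanovsk\'y and Vojt\v echovsk\'y~\cite{BKSV}. Such a solution is \emph{affine} if $x\cdot y=\alpha(x)+\beta(y)+c$ for two automorphisms $\alpha,\beta$ and an element $c$ of an abelian group. They proved that an affine latin solution of order $n$ exists if and only if
\begin{equation}\label{eq:aff}
n=p_1^{p_1k_1}\cdots p_s^{p_sk_s}\qquad\text{for some primes $p_i$ and positive integers $k_i$.}
\end{equation}
They also found non-affine examples. These are central extensions, and their orders again satisfy~\eqref{eq:aff}. Their computer search showed that $4$ is the only order $n$ with $1<n<12$. Later, Bonatto and Castelli~\cite{BC} studied simple latin solutions with a regular displacement group. Square-free orders $n>1$ are excluded by a theorem of Ced\'o and Okni\'nski~\cite{CO23}.

This left open whether \eqref{eq:aff} holds for \emph{every} latin solution. As far as we know, no latin solution of another order has been found. We show that there are many, and that they can be chosen simple (Theorem~\ref{th:main}). For every odd $m$, the order $4^km^2$ occurs as soon as $k$ is large enough. Thus a prime $p$ may appear with exponent $2$, where \eqref{eq:aff} requires exponent at least~$p$. In the opposite direction, we prove a restriction on the Sylow subgroups of $\G(X)$ which is valid for all latin solutions (Theorem~\ref{th:sylow}) and which rules out almost all integers. We do not determine the set of orders completely; see Question~\ref{q:rest}.

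Our construction is related to the paper~\cite{JPZ} of Jedli\v cka, Pilitowska and Zamojska-Dzienio. They specialized the construction of Bachiller, Ced\'o and Jespers~\cite{BCJ} to a brace acting regularly on itself. They then observed that the resulting solution depends on a chosen element of the brace, and not only on the brace. In our solutions such an element appears as a second coordinate, which the solution moves.

The paper has three further sections. In Section~2 we recall braces and two earlier constructions, on the second of which ours is modelled. In Section~3 we build latin solutions from braces, describe their isomorphisms and decide their simplicity, and then prove the existence and non-existence results. In Section~4 we estimate the number of simple latin solutions and write down one of order $576$.

\section{Preliminaries}

Here we collect the facts about braces that we need. Braces are due to Rump~\cite{Rump07}; we follow the presentation in~\cite{CJO}.

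\begin{definition}
A (left) \emph{brace} is a set $B$ with an abelian group operation $+$ and a group operation $\circ$ such that $a\circ(b+c)+a=a\circ b+a\circ c$ for all $a,b,c\in B$.
\end{definition}

The two groups share the neutral element $0$, and we write $\bar a$ for the inverse of $a$ in $(B,\circ)$. The formula
\[
a\circ b=a+\lambda_a(b)
\]
defines a homomorphism $\lambda\colon(B,\circ)\to\Aut(B,+)$. The brace is \emph{trivial} if its two operations coincide.

A $\lambda$-invariant subgroup of $(B,+)$ is also a subgroup of $(B,\circ)$, and hence a subbrace. This applies to the Sylow and Hall subgroups of $(B,+)$. An \emph{ideal} is a $\lambda$-invariant normal subgroup $J$ of $(B,\circ)$. It is an additive subgroup, it satisfies $a+J=a\circ J=J\circ a$, and $B/J$ is a brace. The \emph{socle} $\Soc(B)=\ker\lambda$ is an ideal. The \emph{socle series} is the chain of ideals given by $S_0=0$ and $S_{i+1}/S_i=\Soc(B/S_i)$.

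\begin{proposition}\label{prop:known}
\leavevmode
\begin{enumerate}
\item \cite{Rump07,CJO} For a solution $X$, the group $\G(X)$ is the multiplicative group of a brace in which $\lambda_g(\sigma_x)=\sigma_{g(x)}$ for all $g\in\G(X)$ and $x\in X$.
\item \cite[Theorem 2.15]{ESS} The group $\G(X)$ is solvable.
\item \cite{CJR} Every finite solvable group embeds into the multiplicative group of a finite brace.
\item \cite[Proposition 3]{CJO} If $B\neq0$ and $(B,\circ)$ is abelian, then $\Soc(B)\ne0$. Consequently, the socle series of such a brace reaches $B$.
\end{enumerate}
\end{proposition}

\begin{example}\label{ex:semi}
Let $C$ be a brace and let $(C,\circ)$ act linearly on a vector space $V$ over $\F_2$. The \emph{semidirect product} $V\rtimes C$ is the brace on $V\times C$ with componentwise addition and with $(v,c)\circ(w,d)=(v+cw,c\circ d)$. In this brace,
\[
\overline{(v,c)}=(\bar cv,\bar c)\qquad\text{and}\qquad\lambda_{(v,c)}(w,d)=(cw,\lambda_c(d)).
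\]
\end{example}

Our construction combines the following two families of solutions.

\begin{example}\label{ex:JPZ}
For a brace $B$ and an element $s\in B$, the mappings $\sigma_b(c)=\lambda_b(s)\circ c$ define a solution on $B$. This is the special case of~\cite{BCJ} used in~\cite[Section 3]{JPZ}. It is shown there that different choices of $s$ can give non-isomorphic indecomposable solutions.
\end{example}

\begin{example}\label{ex:CO}
Let $A$ be an abelian group and let $\varphi\colon A\to A$ satisfy $\varphi(-a)=\varphi(a)$. Then
\[
(b,s)\cdot(c,t)=(c-s,\;t+\varphi(b-c))
\]
defines a solution on $A^2$. Up to notation, these solutions appear in the work of Ced\'o and Okni\'nski~\cite{CO21,CO22} on simple solutions; see also~\cite{BCJO}. Such a solution is latin only if $\varphi$ is injective. This forces $2A=0$, so the order is a power of $4$ and satisfies~\eqref{eq:aff}.
\end{example}

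\section{Braces and latin solutions}

The obstacle in Example~\ref{ex:CO} is that an even mapping is rarely injective. Over a non-trivial brace, evenness gets twisted by $\lambda$, and the twisted condition leaves room for elements of odd order.

\subsection{Latin solutions on the square of a brace}

\begin{definition}
A permutation $\varphi$ of a brace $B$ is \emph{admissible} if
\begin{equation}\label{eq:adm}
\varphi(g)=\lambda_g(\varphi(\bar g))\qquad\text{for all } g\in B.
\end{equation}
It is \emph{normalized} if $\varphi(0)=0$.
\end{definition}

Note that \eqref{eq:adm} holds for $g$ if and only if it holds for $\bar g$.

\begin{theorem}\label{th:constr}
Let $\varphi$ be an admissible permutation of a brace $B$. Then
\begin{equation}\label{eq:op}
(b,s)\cdot(c,t)=\bigl(\,\overline{\lambda_b(s)}\circ c,\;\; t+\varphi(\bar c\circ b)\,\bigr)
\end{equation}
defines a latin solution on $B\times B$.
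\end{theorem}

\begin{proof}
Consider the equation $(b,s)\cdot(c,t)=(c',t')$ with $(c',t')$ given. If $(b,s)$ is known, then the first coordinate determines $c$, after which the second determines $t$. If $(c,t)$ is known, then the unique solution is $b=c\circ\varphi^{-1}(t'-t)$ and $s=\lambda_b^{-1}(c\circ\overline{c'})$. So the multiplication table is a latin square.

To check \eqref{eq:cs}, write $\mu(b,s)=\lambda_b(s)$ and take $x=(a,u)$, $y=(b,s)$, $z=(c,t)$. Then
\[
\mu(x\cdot y)=\lambda_{\mu(x)}^{-1}\lambda_b\bigl(s+\varphi(\bar b\circ a)\bigr),
\]
and therefore
\begin{equation}\label{eq:mu}
\mu(x)\circ\mu(x\cdot y)=\mu(x)+\mu(y)+\lambda_b(\varphi(\bar b\circ a)).
\end{equation}
Condition \eqref{eq:adm} for $g=\bar b\circ a$ gives $\lambda_b(\varphi(\bar b\circ a))=\lambda_a(\varphi(\bar a\circ b))$. Hence \eqref{eq:mu} is symmetric in $x$ and~$y$. The first coordinates of $x\cdot y$ and $x\cdot z$ are $\overline{\mu(x)}\circ b$ and $\overline{\mu(x)}\circ c$, so
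\[
(x\cdot y)\cdot(x\cdot z)=\Bigl(\,\overline{\mu(x)\circ\mu(x\cdot y)}\circ c,\;\;t+\varphi(\bar c\circ a)+\varphi(\bar c\circ b)\Bigr).
\]
Both coordinates are symmetric in $x$ and $y$.
\end{proof}

We denote this solution by $\LL(B,\varphi)$. Without the term containing $\varphi$, formula \eqref{eq:op} would give a union of the solutions of Example~\ref{ex:JPZ}, one for each $s\in B$. For a trivial brace it gives Example~\ref{ex:CO}. The last term of \eqref{eq:mu} plays the same role as the symmetric cocycle in the asymmetric product of Catino, Colazzo and Stefanelli~\cite{CCS}.

For $a,g\in B$, define two permutations of $B\times B$ by
\[
\kappa_a(c,t)=(c,\,t+\varphi(\bar c\circ a)),\qquad \varrho_g(c,t)=(g\circ c,\,t).
\]
Then
\begin{equation}\label{eq:L}
L_{(b,s)}=\varrho_{\lambda_b(s)}^{-1}\,\kappa_b .
\end{equation}
In particular, $\kappa_a=L_{(a,0)}$ and $\varrho_g=L_{(0,\bar g)}L_{(0,0)}^{-1}$, which gives the following.

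\begin{corollary}\label{cor:dis}
The mapping $g\mapsto\varrho_g$ embeds $(B,\circ)$ into the displacement group of $\LL(B,\varphi)$.
\end{corollary}

As in~\cite{BCJ,JPZ}, an isomorphism of solutions is described by an isomorphism of braces together with one element.

\begin{theorem}\label{th:iso}
Let $\varphi$ and $\varphi'$ be normalized admissible permutations of braces $B$ and $B'$. Then $\LL(B,\varphi)\cong\LL(B',\varphi')$ if and only if there are a brace isomorphism $\alpha\colon B\to B'$ and an element $d\in B'$ such that
\begin{equation}\label{eq:iso}
\varphi'(\bar d\circ\alpha(g)\circ d)=\lambda_d^{-1}\alpha(\varphi(g))\qquad\text{for all }g\in B.
\end{equation}
\end{theorem}

\begin{proof}
Given $\alpha$ and $d$, put $\Phi(b,s)=(\alpha(b)\circ d,\;\lambda_d^{-1}\alpha(s))$. Then $\mu(\Phi(x))=\alpha(\mu(x))$, so the first coordinates of $\Phi(x\cdot y)$ and $\Phi(x)\cdot\Phi(y)$ agree. The second coordinates agree by \eqref{eq:iso}.

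Conversely, let $\Phi$ be an isomorphism. The elements satisfying $x\cdot x=x$ are exactly the pairs $(b,0)$. Hence $\Phi(b,0)=(f(b),0)$ for a bijection $f\colon B\to B'$. Every pair $(c,t)$ is a product $(b,0)\cdot(c,0)$. Therefore $\Phi(c,t)=(f(c),F_c(t))$, where the bijection $F_c$ is given by
\begin{equation}\label{eq:Fc}
F_c(\varphi(\bar c\circ b))=\varphi'\bigl(\overline{f(c)}\circ f(b)\bigr).
\end{equation}
Applying $\Phi$ to $(b,0)\cdot(c,t)$ yields $F_c(t+\varphi(\bar c\circ b))=F_c(t)+F_c(\varphi(\bar c\circ b))$. So $F_c$ is additive.

Put $d=f(0)$ and $\alpha=\lambda_dF_0$; this is an additive bijection. Applying $\Phi$ to $(0,s)\cdot(c,t)$ and comparing first coordinates, we get
\[
f(\bar s\circ c)=\overline{\alpha(s)}\circ f(c).
\]
For $c=0$ this reads $f(\bar s)=\overline{\alpha(s)}\circ d$. For $c=\bar u$ it then gives $\alpha(u\circ s)=\alpha(u)\circ\alpha(s)$. Thus $\alpha$ is a brace isomorphism and $f(g)=\alpha(g)\circ d$. Now \eqref{eq:iso} is \eqref{eq:Fc} with $c=0$.
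\end{proof}

We say that $\varphi$ \emph{respects} an ideal $J$ if $\varphi(a+J)\subseteq\varphi(a)+J$ for all $a\in B$.

\begin{theorem}\label{th:simple}
Let $\varphi$ be a normalized admissible permutation of a brace $B\ne0$. The solution $\LL(B,\varphi)$ is simple if and only if $\varphi$ respects no ideal other than $0$ and $B$.
\end{theorem}

\begin{proof}
If $\varphi$ respects $J$, then equality modulo $J$ in both coordinates is a congruence, by \eqref{eq:op}. This proves one implication.

For the other, let $\equiv$ be a congruence different from equality. It is preserved by the finite group generated by the mappings $L_x$, and so by all $\kappa_a$ and $\varrho_g$. Put
\[
J=\{t\in B: (0,t)\equiv(0,0)\}.
\]
The mappings $\kappa_a$ induce all translations on $\{0\}\times B$. Together with the mappings $\varrho_g$, this shows that
\begin{equation}\label{eq:fibre}
(c,t)\equiv(c,t')\quad\Longleftrightarrow\quad t'-t\in J.
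\end{equation}

We first check that $J\ne0$. The permutation group is transitive, so all classes have the same size, and there is $(b,s)\ne(0,0)$ with $(b,s)\equiv(0,0)$. If $b=0$, then $0\neq s\in J$. If $b\ne0$, then
\[
(b,s+\varphi(\bar b))=(0,0)\cdot(b,s)\equiv(0,0)\cdot(0,0)=(0,0)\equiv(b,s),
\]
and so $0\ne\varphi(\bar b)\in J$.

Next, let $K=\{g\in B:\varrho_g(x)\equiv x\text{ for all }x\}$. This is a normal subgroup of $(B,\circ)$. For $j\in J$ and $b\in B$ we have $(b,j)\equiv(b,0)$, so \eqref{eq:L} gives
\begin{equation}\label{eq:JK}
\lambda_b(J)\subseteq K.
\end{equation}
For $g\in K$ and $a\in B$ we have $(g\circ a,0)\equiv(a,0)$. Multiplying by $(0,0)$ on the right and using \eqref{eq:fibre}, we obtain
\begin{equation}\label{eq:KJ}
\varphi(g\circ a)-\varphi(a)\in J.
\end{equation}
The case $a=0$ shows that $|K|\le|J|$. By \eqref{eq:JK}, it follows that $\lambda_b(J)=K=J$ for every $b$. Hence $J$ is an ideal, and $\varphi$ respects it by \eqref{eq:KJ}. The assumption now gives $J=K=B$, and $\equiv$ has a single class.
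\end{proof}

\subsection{Latin solutions of order $4^km^2$}\label{ss:exist}

We now show that every brace of even order at least $4$ acquires admissible permutations after an extension by a large elementary abelian $2$-group.

Fix a brace $C$ of even order $\gamma\ge4$ and an integer $\ell\ge0$. Let $V$ be the direct sum of four copies of the regular $\F_2$-module of $(C,\circ)$ and $\ell$ copies of the trivial one. Put
\[
B=V\rtimes C\qquad\text{and}\qquad M=|V|=2^{4\gamma+\ell}.
\]
Let $V'$ be the set of vectors with trivial stabilizer in $(C,\circ)$, and let $V''=V\setminus V'$. We write $V^c$ for the space of vectors fixed by $c\in C$. If $c$ is an involution of $(C,\circ)$, we write $U_c$ for the set of vectors whose stabilizer is exactly $\{0,c\}$.

\begin{lemma}\label{lem:count}
We have $\gamma^2|V''|\le M/4$. Moreover, $|U_c|\ge|V^c|/2$ for every involution $c$.
\end{lemma}

\begin{proof}
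The fixed space of a subgroup $H$ of $(C,\circ)$ has dimension $4\gamma/|H|+\ell$. Hence $V''$ is covered by fewer than $\gamma$ subspaces of codimension at least $2\gamma$. Since $\gamma\ge4$, this gives $\gamma^2|V''|\le\gamma^34^{-\gamma}M\le M/4$.

A vector in $V^c\setminus U_c$ is fixed by some subgroup $\langle c,d\rangle$ of order at least $4$. So $V^c\setminus U_c$ is covered by fewer than $\gamma$ subspaces of codimension at least $\gamma$ in $V^c$, and $\gamma2^{-\gamma}\le1/2$.
\end{proof}

Split $B$ into the three sets
\[
B_0=V\times\{0\},\qquad B_1=V'\times(C\setminus\{0\}),\qquad B_2=V''\times(C\setminus\{0\}).
\]
Each of them is closed under $g\mapsto\bar g$.

\begin{lemma}\label{lem:partial}
There is an injective mapping $\varphi\colon B_1\cup B_2\to B$ which satisfies \eqref{eq:adm} for all $g\in B_1\cup B_2$, and for which the set $R=B\setminus\varphi(B_1\cup B_2)$ satisfies
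\begin{equation}\label{eq:R}
\{0\}\times C\subseteq R\subseteq B_0\cup B_2 .
\end{equation}
\end{lemma}

\begin{proof}
We define $\varphi$ in three steps.

\emph{The set $B_1$.} Since $\gamma$ is even, the edges of the complete graph on $C$ can be partitioned into $\gamma-1$ perfect matchings. Label the matchings by the non-zero elements of $C$, and let $\theta(e,e')=\theta(e',e)$ be the label of the edge $\{e,e'\}$. Choose a representative of each orbit on $V'$. Every vector of $V'$ is then uniquely of the form $ev_0$, where $e\in C$ and $v_0$ is a representative. For $c\neq0$, put
\[
\varphi(ev_0,c)=\bigl(ev_0,\;\lambda_e(\theta(e,\bar c\circ e))\bigr).
\]
For fixed $e$ and $v_0$, the second coordinate runs through $C\setminus\{0\}$ as $c$ does. So $\varphi$ permutes $B_1$. If $g=(ev_0,c)$ and $e'=\bar c\circ e$, then $\bar g=(e'v_0,\bar c)$ and
\[
\lambda_g(\varphi(\bar g))=\lambda_g\bigl(e'v_0,\lambda_{e'}(\theta(e',e))\bigr)=\bigl(ev_0,\lambda_e(\theta(e,e'))\bigr)=\varphi(g).
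\]

\emph{Elements $g\in B_2$ with $g\ne\bar g$.} By Lemma~\ref{lem:count}, the number of orbits on $V'$ is
\[
|V'|/\gamma\ \ge\ M/(2\gamma)\ \ge\ \gamma|V''|\ \ge\ |B_2|.
\]
Hence we may assign different orbits to different pairs $\{g,\bar g\}$. In each pair choose one member $g=(v,c)$, take a vector $w$ in the assigned orbit, and put
\[
\varphi(g)=(w,0),\qquad\varphi(\bar g)=(\bar cw,0).
\]
These two values are distinct, because $c\ne0$ and $w\in V'$. They satisfy \eqref{eq:adm}.

\emph{Elements $g\in B_2$ with $g=\bar g$.} These are the pairs $(v,c)$ where $c$ is an involution and $v\in V^c$. For them, \eqref{eq:adm} asks that $\varphi(g)$ be fixed by $\lambda_g$. Let $D_c=\{d\in C:\lambda_c(d)=d\}$. Since $\lambda_c^2=\id$ and $\gamma$ is even, $|D_c|$ is even. Also $0\in D_c$, so $|D_c|\geq 2$. By Lemma~\ref{lem:count}, we have $|U_c\times D_c|\ge|V^c|$. Let $\varphi$ map $V^c\times\{c\}$ injectively into $U_c\times D_c$, in any way. Then \eqref{eq:adm} holds. The sets $U_c$ are pairwise disjoint, so different involutions $c$ use different values.

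The values used in the three steps lie in the disjoint sets $B_1$, $V'\times\{0\}$ and $V''\times C$. Thus $\varphi$ is injective, and $R\cap B_1=\emptyset$. The zero vector has a stabilizer of order $\gamma>2$, so it lies neither in $V'$ nor in any $U_c$. Hence $\{0\}\times C\subseteq R$.
\end{proof}

Fix such a mapping $\varphi$. We have $|R|=|B_0|=M$, and both sets contain the zero of $B$. By a \emph{completion} we mean an extension of $\varphi$ to $B$ by a bijection $B_0\to R$ that fixes zero. There are $(M-1)!$ completions.

\begin{proposition}\label{prop:compl}
Every completion is a normalized admissible permutation of $B$. For fixed $C$, the proportion of completions $\varphi$ for which $\LL(B,\varphi)$ is simple tends to $1$ as $\ell\to\infty$.
\end{proposition}

\begin{proof}
For $g\in B_0$ we have $\bar g=g$ and $\lambda_g=\id$, so \eqref{eq:adm} imposes no condition. This proves the first claim.

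Choose a completion $\varphi$ uniformly at random, and let $J$ be an ideal different from $0$ and $B$. We estimate the probability that $\varphi$ respects $J$.

Suppose first that $B_0\subseteq J$. If $\varphi$ respected $J$, then $R=\varphi(B_0)\subseteq J$. By \eqref{eq:R}, the ideal $J$ would contain $\{0\}\times C$ and so be equal to $B$. Hence the probability is zero.

Suppose now that $B_0\not\subseteq J$. Then each coset of $J$ contains at most $M/2$ elements of $B_0$. By Lemma~\ref{lem:count}, $|B_2|\le M/16$. So each coset contains at most $9M/16$ elements of $R$.

The intersection $J\cap B_0$ is non-zero. Indeed, if $(v,c)\in J$ with $c\ne0$, choose $w$ with $cw\ne w$; the commutator of $(v,c)$ and $(w,0)$ is $(cw+w,0)\in J$. Fix $0\ne u\in J\cap B_0$, and fix $M/8$ disjoint pairs $\{g_i,g_i+u\}$ in $B_0\setminus\{0\}$. Reveal the values $\varphi(g_1),\varphi(g_1+u),\varphi(g_2),\dots$ one at a time. Given the earlier values, $\varphi(g_i+u)$ is uniformly distributed over $M-2i\ge3M/4$ elements of $R$. So it lies in $\varphi(g_i)+J$ with conditional probability at most $3/4$. Therefore $\varphi$ respects $J$ with probability at most $(3/4)^{M/8}$.

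Every subgroup of $(B,+)$ is generated by at most $\log_2|B|$ elements. By Theorem~\ref{th:simple}, the probability that $\LL(B,\varphi)$ is not simple is thus at most
\[
(\gamma M)^{\log_2(\gamma M)}\,(3/4)^{M/8},
\]
and this tends to $0$.
\end{proof}

\begin{theorem}\label{th:main}
\leavevmode
\begin{enumerate}
\item Let $m$ be an odd positive integer. A latin solution of order $4^km^2$ exists for every $k\ge8m+1$, and a simple one exists for all sufficiently large $k$.
\item A finite group embeds into the displacement group of a simple latin solution if and only if it is solvable.
\end{enumerate}
In particular, the order of a latin solution need not satisfy \eqref{eq:aff}, and the order of a simple latin solution can have any number of distinct prime divisors.
\end{theorem}

\begin{proof}
(1) For $m\ge3$, let $C$ be the trivial brace $\Z_{2m}$. Then $|B|=2^{8m+1+\ell}m$, and the claim follows from Theorem~\ref{th:constr} and Proposition~\ref{prop:compl}. For $m=1$, every permutation of the trivial brace $\Z_2^k$ is admissible, and simple solutions are obtained from $C=\Z_4$.

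(2) Solvability is necessary by Proposition~\ref{prop:known}(2). By Proposition~\ref{prop:known}(3), a solvable group embeds into $(C_0,\circ)$ for some brace $C_0$. Apply Proposition~\ref{prop:compl} to $C=C_0\times\Z_4$, and then use Corollary~\ref{cor:dis}.
\end{proof}

Direct products of latin solutions are latin. Multiplying by affine solutions of orders $p^p$, we obtain further orders.

\begin{corollary}\label{cor:prod}
Let $m$ be odd, and suppose that the exponent of each prime $p$ in $m$ is even or at least $p$. Then $4^km$ is the order of a latin solution for all sufficiently large $k$.
\end{corollary}

\subsection{Orders that do not occur}

Although \eqref{eq:aff} fails in general, the order of a latin solution remains strongly restricted. To see this, we replace each $\sigma_x$ by one of its primary components, as is done in cabling~\cite{LRV}. We then count modulo a prime, in the spirit of the argument of M\"uller and Nagy~\cite{MN} for sharply transitive sets.

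\begin{theorem}\label{th:sylow}
Let $X$ be a latin solution, let $q$ be a prime dividing $|X|$, and let $P$ be the Sylow $q$-subgroup of the additive group of the brace $\G(X)$. Then the socle series of the brace $P$ does not reach $P$. In particular, the Sylow $q$-subgroups of the permutation group $\G(X)$ are not abelian.
\end{theorem}

\begin{proof}
Let $W$ be the complement of $P$ in $(\G(X),+)$. Both $P$ and $W$ are also subgroups of $(\G(X),\circ)$. Let $\pi(x)\in P$ be the $P$-component of $\sigma_x$. By Proposition~\ref{prop:known}(1), we have $\pi(g(x))=\lambda_g(\pi(x))$. Moreover, $\sigma_x\in\pi(x)+W=\pi(x)\circ W$. Hence the points $x\cdot z=\sigma_x^{-1}(z)$ and $\pi(x)^{-1}(z)$ always lie in the same orbit of $W$.

Let $(S_i)$ be the socle series of $P$. We show by induction that every $S_i$ fixes a point of $X$. This is clear for $S_0$. Suppose that $S_i$ fixes $z$, let $O$ be the $W$-orbit of $z$, and put
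\[
Y=\{x\in X: x\cdot z\in O\}=\{x\in X:\pi(x)^{-1}(z)\in O\}.
\]
Since $X$ is latin, $|Y|=|O|$. This number divides $|W|$, so it is prime to $q$. For $g\in S_{i+1}$ and $x\in X$,
\[
\pi(g(x))=\lambda_g(\pi(x))\in\pi(x)+S_i=S_i\circ\pi(x).
\]
As $S_i$ fixes $z$, we get $\pi(g(x))^{-1}(z)=\pi(x)^{-1}(z)$. Thus the $q$-group $S_{i+1}$ acts on $Y$, and it has a fixed point there.

Now $(P,\circ)$ is a Sylow $q$-subgroup of a transitive group whose degree is divisible by $q$. So it has no fixed point, and $S_i\ne P$ for all $i$. The last claim follows from Proposition~\ref{prop:known}(4).
\end{proof}

\begin{corollary}\label{cor:arith}
Let $n$ be the order of a latin solution, and let $q$ be a prime with $q\mid n$ and $q^2\nmid n$. Then $q$ divides $p^j-1$ for some prime power $p^j>1$ dividing $n$. Moreover, the set of orders of latin solutions has density zero.
\end{corollary}

\begin{proof}
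The group $\G(X)$ is solvable and transitive. It therefore embeds into an iterated wreath product of solvable primitive groups $G_1,\dots,G_r$ whose degrees have product $n$. Each $G_i$ has prime power degree $p_i^{j_i}$ and lies in $\AGL(j_i,p_i)$. Exactly one of the degrees is divisible by $q$. That degree equals $q$, and the corresponding group has a Sylow $q$-subgroup of order $q$.

Suppose that $q$ divides none of the numbers $p^j-1$. Then the orders of the other groups $G_i$ are prime to $q$. The wreath product has a normal series whose factors are direct powers of the groups $G_i$, one for each $i$. Hence its Sylow $q$-subgroups are elementary abelian, contrary to Theorem~\ref{th:sylow}.

For the density, let $s(n)$ be the largest powerful divisor of $n$, that is, the product of its primary components with exponent at least $2$. Let $q$ be the largest prime divisor of an order $n>1$. Either $q^2\mid n$, or $q\mid p^j-1$ for some prime power $p^j>1$ dividing $n$. In the second case $j\ge2$, because $p\le q$. In both cases $q\le s(n)$. So, for every $T$, only finitely many orders satisfy $s(n)\le T$. The integers with $s(n)>T$ have upper density at most $\sum1/s$, where $s$ runs through the powerful numbers greater than $T$. The reciprocals of the powerful numbers have a finite sum, so this bound tends to $0$ as $T\to\infty$.
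\end{proof}

\section{Enumeration and examples}

We finish by counting the solutions obtained above and by giving explicit ones. An affine solution of order $n$ is specified by an abelian group, two automorphisms and an element. So there are at most $n^{2+2\log_2n}$ affine latin solutions of order $n$, up to isomorphism. Simple latin solutions can be far more numerous, even in orders where no affine one exists.

\begin{proposition}\label{prop:many}
Let $m$ be odd and let $n=4^km^2$. For all sufficiently large $k$, there are at least $n^{\sqrt n/(9m)}$ pairwise non-isomorphic simple latin solutions of order $n$.
\end{proposition}

\begin{proof}
Use the construction of Subsection~\ref{ss:exist} with the trivial brace $C=\Z_{4m}$, so that $|B|=\sqrt n$ and $M=\sqrt n/(4m)$. By Proposition~\ref{prop:compl}, for large $k$ at least half of the $(M-1)!$ completions give simple solutions. In Theorem~\ref{th:iso}, the permutation $\varphi'$ is determined by $\varphi$, $\alpha$ and $d$. Hence each isomorphism class arises from at most $|B|\cdot|\Aut(B)|\le|B|^{1+\log_2|B|}$ completions. The logarithm of the number of classes is therefore at least
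\[
(1-o(1))\,M\log M=(1-o(1))\,\frac{\sqrt n\,\log n}{8m}.\qedhere
\]
\end{proof}

The bound $k\geq 8m+1$ in Theorem~\ref{th:main} is not sharp. For $m=3$, one can already take $k=3$.

\begin{example}\label{ex:576}
Let $C$ be the brace on $(\Z_6,+)$ with $c\circ d=c+(-1)^cd$. Let $V=\{0,e_0,e_1,e_2\}$ be the two-dimensional space over $\F_2$, with the action $ce_i=e_{c+(-1)^ci}$, indices taken modulo $3$. The brace $B=V\rtimes C$ has order $24$, and $(B,\circ)$ is isomorphic to the symmetric group on four points. Define $\varphi(v,c)$ by Table~\ref{tab:phi}.

\begin{table}[ht]
\[
\begin{array}{|c|cccccc|}\hline
v\,\backslash\,c&0&1&2&3&4&5\\\hline
0&(0,0)&(e_2,0)&(e_0,1)&(e_0,0)&(e_1,1)&(e_1,0)\\
e_0&(0,3)&(e_2,1)&(e_0,2)&(e_0,3)&(e_1,5)&(0,2)\\
e_1&(e_2,2)&(e_2,5)&(e_0,4)&(0,1)&(e_1,2)&(e_1,3)\\
e_2&(e_2,4)&(e_2,3)&(e_0,5)&(0,5)&(e_1,4)&(0,4)\\\hline
\end{array}
\]
\caption{An admissible permutation of a brace of order $24$.}\label{tab:phi}
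\end{table}

Every element of $B$ occurs once in the table. Condition \eqref{eq:adm} says that
\[
\varphi(v,c)=(w,d)\quad\Longrightarrow\quad\varphi(\bar cv,\bar c)=(\bar cw,(-1)^cd).
\]
It is empty for $c=0$. It links the columns $2$ and $4$, since $\bar2=4$ acts by $e_i\mapsto e_{i+1}$. For odd $c$ it concerns a single column, since $\bar c=c$ acts by $e_i\mapsto e_{c-i}$. In each case it can be read off from the table.

The only proper non-trivial normal subgroups of $(B,\circ)$ are $V\times\{0\}$ and $V\times\{0,2,4\}$. Both contain $(e_0,0)$, and neither contains $\varphi(e_0,0)=(0,3)$. By Theorem~\ref{th:simple}, $\LL(B,\varphi)$ is a simple latin solution of order $576=2^6\cdot3^2$. No affine latin solution has this order.
\end{example}

\begin{example}
Consider the brace on $\Z_{2^k}$ with $a\circ b=a+b+2ab$, denoted by $B_2(2^k)$ in~\cite{JPZ}. The permutation $\varphi(g)=g+1$ is admissible, because $\lambda_g(\bar g+1)=-g+(1+2g)$. So every such brace gives a latin solution of order $4^k$.
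\end{example}

\begin{example}
By Corollary~\ref{cor:arith}, there is no latin solution of order $4q$ or $9q$ for a prime $q\ge5$, and none of order $8q$ for a prime $q\notin\{2,3,7\}$. For instance, the orders $20$, $28$, $40$, $44$ and $45$ do not occur.
\end{example}

\begin{remark}
A brace $B\ne0$ of odd order has no admissible permutation. Indeed, let $O$ be a $\lambda$-orbit. By \eqref{eq:adm}, the set $\varphi^{-1}(O)$ is closed under $g\mapsto\bar g$. It has odd size, so it contains $0$. This cannot hold for two different orbits, and there are at least two.
\end{remark}

Thus Theorem~\ref{th:constr} produces no odd order greater than $1$, and some cases remain between Corollaries~\ref{cor:prod} and~\ref{cor:arith}.

\begin{question}\label{q:rest}
Does every latin solution of odd order satisfy \eqref{eq:aff}? Can a prime divide the order of a latin solution exactly once?
\end{question}

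\end{document}
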